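\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\renewcommand{\qedsymbol}{$\dashv$}

\newcommand{\I}{\mathbb I}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dd}{\mathbf d}
\newcommand{\Lt}{\mathcal L_t}
\newcommand{\LI}{\mathcal L_I}
\newcommand{\HE}{\mathcal H(E,\downarrow)}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathfrak M}
\newcommand{\MN}{\mathfrak N}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\stage}{\mathsf{stage}}
\newcommand{\memo}{\mathsf{memo}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\tip}{\mathsf{tip}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\old}{\mathit{old}}
\newcommand{\new}{\mathit{new}}
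\newcommand{\Init}{\mathrm{Init}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Memo}{\mathrm{Memo}}

\begin{document}

\title{Separation Axioms in Topological Languages:\\ Decidability and Definability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a class of spaces closed under subspaces and products has a
decidable theory in the first-order topological language $\Lt$ if and only if
all its members are regular. In particular, the theory of totally separated
spaces is undecidable, which answers a question of Ziegler. We also determine
which of these classes are definable in the hybrid language $\HE$, and thereby
prove a conjecture of ten Cate, Gabelaia and Sustretov.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A language for topological spaces has to balance what it can say against what
can be decided about it. The natural point of reference is the first-order
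language $\Lt$ \cite{fz}, which quantifies over points and over arbitrarily
small neighborhoods of points. Ten Cate, Gabelaia and Sustretov \cite{cgs}
showed that modal and hybrid languages stand to $\Lt$ much as their relational
counterparts stand to first-order logic. Whether $\Lt$ itself is decidable
depends on the separation axiom that one assumes. The theory of Hausdorff
spaces is undecidable, while that of $T_3$ spaces is decidable \cite{fz}.

Between these two results lies a gap. The classical undecidability proofs
interpret a graph, joining two points when they cannot be separated in some
specified way. This fails for \emph{totally separated} spaces, in which any two
points are separated by a clopen set. Ziegler's survey \cite{ziegler} notes
that every finite part of their theory $T_\omega$ is undecidable, but that
modulo $T_\omega$ all formulas reduce to Boolean combinations of equations and
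formulas in one variable. It leaves open whether $T_\omega$ is
decidable.\footnote{We cite this passage from memory; the spaces are called
totally disconnected there. None of our proofs relies on it.} We know of no
later progress on the question.

In this paper we close the gap. By a \emph{separation axiom} we mean any class
of spaces closed under subspaces and products. Let $\HE$ be the hybrid language
with the global modality and the $\downarrow$-binder, the strongest modal
language considered in \cite{cgs}. Our main results are the following.

\medskip\noindent{\bf Theorem \ref{t:dichotomy}.} A separation axiom has a
decidable $\Lt$-theory iff it implies regularity, and this holds iff $\HE$ is
as expressive as $\Lt$ on the spaces that satisfy it.

\medskip\noindent{\bf Theorem \ref{t:onepoint}.} The $\Lt$-theory is already
undecidable for the countable, second countable, semiregular, totally separated
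spaces that become metrizable when a single point is removed. In particular,
$T_\omega$ is undecidable.

\medskip\noindent{\bf Theorem \ref{t:six}.} Exactly six separation axioms are
definable in $\HE$: the classes of all spaces, of $T_0$ spaces, of $R_0$
spaces, of $T_1$ spaces, of indiscrete spaces, and of one-point spaces.

\medskip
Thus the decidability theorem for $T_3$ spaces does not survive the failure of
regularity at one point. The undecidability results need no predicate symbols.
Theorem~\ref{t:six} shows that $T_2$ is not definable in $\HE$, as conjectured
in \cite[Section 5.4]{cgs}. The corresponding fact for the language without the
binder is proved in \cite{cgs}; see also \cite{sustretov}.

In the undecidability proof we read the neighborhoods of one point as numerical
thresholds. This point of view is that of asymptotic monadic logic \cite{bcc}.
Asymptotic comparisons are also used to simulate counter machines in
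\cite{bpt}, where set quantifiers are available. Our simulation has to do
without them. The analysis of types in Section~\ref{s:types} goes back to
\cite{fz,mz}, and we include proofs only to have the statements in the form we
need.

\subsubsection*{Outline of the paper}

Section~\ref{s:prelim} fixes the terminology and states the results we quote.
The main work is in Section~\ref{s:undec}, where we code counter machines into
spaces with one non-regular point and then embed such spaces into powers of an
arbitrary non-regular space. Section~\ref{s:hybrid} compares $\Lt$ with the
hybrid language and derives the two classifications. Section~\ref{s:discussion}
contains a summary and some questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Separation axioms}

We write $\I A$, $\C A$ and $\dd A$ for the interior, the closure and the set
of limit points of $A$. A space is \emph{regular} if every neighborhood of a
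point contains a closed neighborhood of it, and $T_3$ if it is regular and
$T_0$. It is \emph{semiregular} if the sets $O$ with $O=\I\C O$ form a base,
\emph{zero-dimensional} if the clopen sets form a base, and $R_0$ if
$x\in\C\{y\}$ always implies $y\in\C\{x\}$.

\begin{defn}[Separation axioms]
A \emph{separation axiom} is a class of non-empty spaces that contains the
one-point spaces and is closed under homeomorphic copies, non-empty subspaces
and arbitrary products.
\end{defn}

These are the epireflective subcategories of the category of spaces
\cite{kennison}. Examples are the classes of $T_0$, $T_1$, $T_2$, Urysohn,
functionally Hausdorff, totally separated, regular, Tychonoff and
zero-dimensional spaces. Let $\mathbf 2$ be the discrete space with two points
and $\mathbf S$ the Sierpi\'nski space. Note that $\mathbf 2$ embeds in
$\mathbf S^2$.

\begin{lem}\label{l:cases}
Let $\K$ be a separation axiom.
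\begin{enumerate}
\item[(a)] If $\mathbf 2\notin\K$, then $\K$ is the class of one-point spaces
or the class of indiscrete spaces.
\item[(b)] If $\mathbf S\in\K$, then $\K$ is the class of $T_0$ spaces or the
class of all spaces.
\item[(c)] Otherwise, $\K$ lies between the zero-dimensional $T_1$ spaces and
the $T_1$ spaces, or between the zero-dimensional spaces and the $R_0$ spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf J$ be the indiscrete space with two points. A space is $T_0$ iff
it has no subspace $\mathbf J$, is $R_0$ iff it has no subspace $\mathbf S$,
and is indiscrete iff it has neither $\mathbf S$ nor $\mathbf 2$ as a subspace.
By means of characteristic functions, $T_0$ spaces embed in powers of
$\mathbf S$, zero-dimensional $T_1$ spaces in powers of $\mathbf 2$, and
indiscrete spaces in powers of $\mathbf J$. Finally, every space embeds in the
product of its $T_0$-quotient with an indiscrete space. In each case the two
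alternatives correspond to $\mathbf J\notin\K$ and $\mathbf J\in\K$.
\end{proof}

\subsection{The language $\Lt$}

A \emph{model} is a space together with a subset for each proposition letter.
We regard the letters also as unary predicates.

\begin{defn}[The language $\Lt$]
The atomic formulas are $x=y$, $p(x)$ and $x\,\varepsilon\,U$, where $x,y$
range over points and $U$ over open sets. Formulas are closed under the Boolean
connectives, quantifiers over points, and the two constructions
\[
\forall U_x.\alpha\ :=\ \forall U.(x\,\varepsilon\,U\to\alpha),\qquad
\exists U_x.\beta\ :=\ \exists U.(x\,\varepsilon\,U\wedge\beta),
\]
provided that $U$ occurs only positively in $\alpha$ and only negatively in
$\beta$. A formula without proposition letters is \emph{pure}. The set of pure
sentences true in all members of a class $\K$ is denoted by $\Th(\K)$.
\end{defn}

Truth is preserved when a positive variable is enlarged or a negative one is
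shrunk. The sets defined by formulas with no free open variables are closed
under $\I$, $\C$, $\dd$ and the Boolean operations. We use three classical
results.

\begin{thm}[\cite{fz}; see also {\cite[Section 2.3]{cgs}}]\label{t:fz}
\
\begin{enumerate}
\item[(a)] The truth of an $\Lt$-sentence does not change if the open variables
are restricted to a base.
\item[(b)] An $\Lt$-sentence that has a model has one with countably many
points and a countable base.
\item[(c)] The set of $\Lt$-sentences, proposition letters allowed, that are
true in all $T_3$ models is decidable.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:zero}
An $\Lt$-sentence true in a regular model is true in a zero-dimensional model,
which may be chosen $T_1$ if the given model is $T_3$.
\end{cor}

\begin{proof}
Regularity and $T_0$ are expressible in $\Lt$, so by Theorem~\ref{t:fz}(b) we
may assume that the model is countable. A countable regular space is
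Lindel\"of, hence completely regular. It is then zero-dimensional, since every
continuous real function on it omits a value in $(0,1)$.
\end{proof}

\subsection{Modal and hybrid languages}

The modalities $\Box$ and $\Diamond$ denote interior and closure, while $A$ and
$E$ mean `everywhere' and `somewhere'. The language $\HE$ has in addition
nominals $i,j,\dots$, which are letters denoting singletons, the operators
$@_i$, and the binder $\downarrow x$, which gives the name $x$ to the current
point. A set of sentences \emph{defines} the class of spaces on which all of
them hold at every point under every valuation.

We will work with an equivalent first-order language. Let $\LI$ be the fragment
of $\Lt$ in which open variables occur only in the construction
\[
[I_y\alpha](x)\ :=\ \exists U_x.\forall y.(y\,\varepsilon\,U\to\alpha),
\]
where $U$ does not occur in $\alpha$. We count $I_y$ as a single quantifier.
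There are effective truth-preserving translations in both directions between
$\HE$-sentences and $\LI$-formulas with one free variable
\cite[Section 5.4]{cgs}. The requirement that a letter denote a singleton is an
$\LI$-sentence.

\section{Undecidability without regularity}\label{s:undec}

A decreasing sequence of neighborhoods of a point $x$ is a scale, on which
other points have numerical heights. If $x$ is not a regular point, a single
point can carry several independent heights. We would like to use heights as
the values of counters. The obstacle is that $\Lt$ cannot assert that two
heights are consecutive, or even that they are different.

We will therefore not fix the positions of the counter values on the scale. We
require instead that any placement of the first few values can be extended, at
some nearby point, by a freely chosen position for the next value. The
constraints imposed in this way hold on open sets, and so they accumulate.
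Finitely many extensions then suffice to expose a halting run.

\subsection{Heights}

\begin{defn}[Height models and conditions]
A \emph{height model} is a model together with four functions $h_1,\dots,h_4$
from its points to $\{-1\}\cup\N\cup\{\infty\}$. A \emph{condition} is a
statement of the form
\[
\text{for all natural numbers } n_1<\dots<n_k:\quad \Phi .
\]
Here $\Phi$ is $A\phi$ or $E\phi$, and $\phi$ is built by means of
$\wedge,\vee,\Box,\Diamond$ from $\top$, $\bot$, letters, negated letters, and
the \emph{bounds} $h_j\ge n_i$ and $h_j\le n_i$.
\end{defn}

It is essential that bounds are not negated. We write $h_j=n_i$ for the
conjunction of two bounds. Strict inequalities will occur only in antecedents
of implications, so that they turn into bounds in negation normal form. A
statement about all tuples of parameters, in any order and with repetitions,
amounts to finitely many conditions, one for each order type.

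Reserve four letters $\tip_1,\dots,\tip_4$. Given a condition $\chi$ as above,
make the replacements
\[
h_j\ge n_i\ \longmapsto\ \Diamond(\tip_j\wedge U_i),\qquad
h_j\le n_i\ \longmapsto\ \neg\Diamond(\tip_j\wedge V_i)
\]
in $\Phi$. Let $\Phi^t$ be the standard translation of the result, in which
$U_i$ and $V_i$ are read as open variables. It is positive in each $U_i$ and
negative in each $V_i$. Hence
\[
\chi^t(x)\ :=\ \forall (U_1)_x\,\exists (V_1)_x\cdots
\forall (U_k)_x\,\exists (V_k)_x.\ \Phi^t
\]
is a formula of $\Lt$.

\begin{lem}\label{l:scale}
Let $\Gamma$ be a finite set of conditions. If a point $x$ of a model satisfies
$\chi^t(x)$ for all $\chi\in\Gamma$, then the model can be given heights that
satisfy $\Gamma$.
\end{lem}

\begin{proof}
For each $\chi$ choose Skolem functions $F^\chi_i(U_1,\dots,U_i)$ for the
variables $V_i$. Let $O_0$ be the whole space. Let $O_{n+1}$ be the
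intersection of $O_n$ with the finitely many sets
$F^\chi_i(O_{n_1},\dots,O_{n_i})$ such that $n_1<\dots<n_i=n$. These are
decreasing open neighborhoods of $x$. Since $\Phi^t$ is negative in the $V_i$,
it holds with $U_i=O_{n_i}$ and $V_i=O_{n_i+1}$ whenever $n_1<\dots<n_k$. Put
\[
h_j(z)=\sup\big(\{-1\}\cup\{n\mid z\in\C(\tip_j\cap O_n)\}\big).
\]
Then $h_j(z)\ge n$ iff $z\in\C(\tip_j\cap O_n)$, and $h_j(z)\le n$ iff
$z\notin\C(\tip_j\cap O_{n+1})$. So every bound is equivalent to the formula
that replaced it.
\end{proof}

\subsection{Describing a counter machine}

A \emph{machine} $\A$ has finitely many states and a finite set $\Delta$ of
transitions $\delta=(q,e_1,e_2,q')$, where $e_j\in\{+,-,0\}$. We call $q$ the
source and $q'$ the target of $\delta$. The transition is \emph{enabled} in a
configuration $(q,v_1,v_2)$, with $v_j\in\N$, if $v_j>0$ whenever $e_j=-$, and
$v_j=0$ whenever $e_j=0$. It then leads to the state $q'$ and changes $v_j$ by
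$+1$, $-1$ or $0$, respectively. At most one transition is enabled in each
configuration. The run begins in $(q_0,0,0)$ with a transition
$\delta_0=(q_0,0,0,q_1)$, and it \emph{halts} if it reaches a configuration in
which nothing is enabled.

Halting is undecidable. Indeed, an ordinary two-counter machine \cite{minsky}
can be simulated by storing $v$ as $2v$ and spending two steps on each
instruction. The pairs of operations $++$, $--$, $00$ and $+-$ increment a
counter, decrement it, test it for zero, and leave it unchanged.

We use the letters $\stage$, $\memo$, and $\rec_\delta$ for $\delta\in\Delta$.
At a point satisfying $\rec_\delta$, we write $\lo_1,\hi_1,\lo_2,\hi_2$ for
$h_1,h_2,h_3,h_4$. The pair $(\lo_j,\hi_j)$ is meant to represent two
consecutive values of counter $j$. Accordingly, we put
\[
\old^\delta_j=\begin{cases}\hi_j&\text{if }e_j=-\\ \lo_j&\text{otherwise,}\end{cases}
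\qquad
\new^\delta_j=\begin{cases}\hi_j&\text{if }e_j=+\\ \lo_j&\text{otherwise.}\end{cases}
\]
Let $\Init(m,n)$ be the conjunction, over all $\delta$ and $j$, of the formulas
\[
\rec_\delta\to(\lo_j=m\vee\lo_j\ge n)\wedge\hi_j\ge n
\]
together with $\rec_\delta\to\lo_j=m$ in those cases where $e_j=0$. Let
$\Link(l,m,n)$ be the conjunction, over all $\delta$ and $j$, of
\begin{align*}
\rec_\delta\to\ &(\lo_j\le l\wedge\hi_j\le l)\ \vee\ (\lo_j\le l\wedge\hi_j=m)\\
&\vee\ (\lo_j=m\wedge\hi_j\ge n)\ \vee\ (\lo_j\ge n\wedge\hi_j\ge n).
\end{align*}
Finally, let $\Memo(m,n,k)$ be $\memo\wedge h_1\le m\wedge h_2\le n\wedge h_3\ge k$.
The finite set $\Gamma_\A$ consists of the following conditions.
\begin{itemize}
\item[(A1)] For all $m<n<k$:
\[E\big(\stage\wedge\Box\Init(m,n)\wedge\Diamond\Memo(m,n,k)\big).\]
\item[(A2)] For all $l<m<n<k$:
\begin{align*}
A\big(&\stage\wedge\Diamond(\memo\wedge h_1<l\wedge h_2<m\wedge h_3>k)\\
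&\to\Diamond(\stage\wedge\Box\Link(l,m,n)\wedge\Diamond\Memo(m,n,k))\big).
\end{align*}
\item[(A3)] $A(\stage\to\Diamond\rec_{\delta_0})$.
\item[(A4)] For each $\delta\in\Delta$, and all $l_1,m_1,l_2,m_2$:
\begin{align*}
A\Big(&\stage\wedge\Diamond\big(\rec_\delta\wedge\bigwedge_j l_j<\new_j^\delta<m_j\big)\\
&\to\bigvee_{\delta'}\Diamond\big(\rec_{\delta'}\wedge\bigwedge_j l_j\le\old_j^{\delta'}\le m_j\big)\Big),
\end{align*}
where $\delta'$ ranges over the transitions whose source is the target of
$\delta$.
\end{itemize}

\begin{lem}\label{l:halt}
If $\A$ halts, then no height model satisfies $\Gamma_\A$.
\end{lem}

\begin{proof}
Suppose that the run has $T$ steps, so that the counters never exceed $T$, and
that a height model satisfies $\Gamma_\A$. Put $c_i=3i+1$ and $K=4T+8$. Then
$c_i+2<K-i$ for $i\le T+1$.

We construct open sets $O_0\supseteq\dots\supseteq O_{T+1}$ and points
$y_i\in O_i$ such that
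\[
y_i\models\stage\wedge\Diamond\Memo(c_i,c_i+2,K-i).
\]
Moreover, $\Init:=\Init(c_0,c_0+2)$ will hold throughout $O_0$, and
$\Link_i:=\Link(c_i-2,c_i,c_i+2)$ throughout $O_i$ for $i\ge1$. Condition (A1)
provides $y_0$ and $O_0$. Given $y_{i-1}$, apply (A2) to it with
\[(l,m,n,k)=(c_i-2,\ c_i,\ c_i+2,\ K-i).\]
The antecedent holds because $c_{i-1}<l$, $c_{i-1}+2<m$ and $K-i+1>k$. The
consequent gives a suitable point $y_i$ inside $O_{i-1}$ that satisfies
$\Box\Link_i$, and hence also the set $O_i$.

Write $y=y_{T+1}$ and $O=O_{T+1}$. Consider a point of $O$ satisfying some
$\rec_\delta$, and let $v\le T$. We claim that at this point:
\begin{enumerate}
\item[(i)] if $\lo_j$ or $\hi_j$ lies in $[c_v-1,c_v+1]$, then it equals $c_v$;
\item[(ii)] if $\lo_j=c_v$, then $\hi_j=c_{v+1}$;
\item[(iii)] if $\hi_j=c_v$, then $v>0$ and $\lo_j=c_{v-1}$;
\item[(iv)] if $e_j=0$, then $\lo_j=c_0$.
\end{enumerate}
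Items (i) and (iv) are read off from $\Init$ and $\Link_v$. For (ii), $\Init$
or $\Link_v$ gives $\hi_j\ge c_v+2$. Then only the second disjunct of
$\Link_{v+1}$ is possible, and $\hi_j=c_{v+1}$. For (iii), $\Init$ excludes
$v=0$, and $\Link_v$ gives $\lo_j\le c_{v-1}+1$. If $v=1$, then $\Init$ gives
$\lo_j=c_0$. If $v>1$, then only the third disjunct of $\Link_{v-1}$ is
possible, and $\lo_j=c_{v-1}$.

Now let $1\le u\le T$. Suppose that the $u$th step of the run uses $\delta$ and
leads to $(q,v_1,v_2)$. We show by induction on $u$ that
\[
y\models\Diamond\big(\rec_\delta\wedge\new^\delta_1=c_{v_1}\wedge\new^\delta_2=c_{v_2}\big).
\tag{$*$}
\]
For $u=1$ this follows from (A3) and (iv). Assume $(*)$ for $u$, and apply (A4)
with $l_j=c_{v_j}-1$ and $m_j=c_{v_j}+1$. We get a transition $\delta'$ with
source $q$ such that $y$ lies in the closure of the set of points of $O$ that
satisfy $\rec_{\delta'}$ and have $\old_j^{\delta'}\in[c_{v_j}-1,c_{v_j}+1]$
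for both $j$. At these points $\old^{\delta'}_j=c_{v_j}$, by (i). By
(ii)--(iv), $\delta'$ is enabled in $(q,v_1,v_2)$, and
$\new_j^{\delta'}=c_{v_j'}$ for the resulting values $v_j'$. For $u<T$ this
proves $(*)$ for $u+1$. For $u=T$ it contradicts the assumption that the run
halts.
\end{proof}

\subsection{A space with one non-regular point}\label{s:space}

In this subsection $\A$ is a machine that does not halt. Fix an infinite set
$I$, and let $\Lambda$ be the set of its finite subsets. For
Theorem~\ref{t:onepoint} it suffices to take $I=\N$; larger sets are needed in
Section~\ref{s:powers}.

\begin{defn}[Cones]
The \emph{cone} over a finite non-empty family of spaces $A_e$ consists of a
point $a$, its \emph{apex}, and of disjoint open copies $A_e^\nu$ of the $A_e$,
one for each $\nu\in\Lambda$. The basic neighborhoods of the apex are the sets
\[
\{a\}\cup\bigcup\{A_e^\nu\mid e\text{ arbitrary},\ \nu\supseteq\lambda\}
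\qquad(\lambda\in\Lambda).
\]
\end{defn}

Since $I$ is infinite, each copy is clopen. Hence a cone over zero-dimensional
$T_1$ spaces is again zero-dimensional and $T_1$. Every neighborhood of the
apex contains a copy of every $A_e$.

\paragraph{Gadgets and entries.}
The \emph{labels} are $1,2,3,4$, the transitions of $\A$, and one further
symbol $\mathsf m$. Assign distinct natural numbers $r(a)$ to the labels $a$.
The space $G_a$ consists of a point, its \emph{tip}, and of a sequence of
clopen copies of $\mathbb Q\uplus(\omega^{r(a)}+1)$ converging to the tip. Here
$\omega^{r(a)}+1$ carries the order topology. The space $G_a$ is countable and
metrizable, and its copies will be called \emph{gadgets}. Their internal
structure matters only in Section~\ref{s:pure}.

An \emph{entry} is a tuple $\rho=(a;k_1,k_2,k_3,k_4)$ with
$a\in\Delta\cup\{\mathsf m\}$ and $k_j\in\N$. Let $D(\rho)$ be the cone over
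$G_a,G_1,G_2,G_3,G_4$. The copies of $G_j$ in $D(\rho)$ are given the
\emph{weight} $k_j$.

\paragraph{Stages.}
A \emph{stage} is a tuple $s=(c_0,\dots,c_t;f;H)$ of natural numbers with
$t\ge0$ and $c_0<\dots<c_t<f\le H$. It assigns to each counter value $i$ a set
of possible positions:
\[
s[i]=\{c_i\}\quad\text{for }i\le t,\qquad s[i]=\{f,\dots,H\}\quad\text{for }i>t.
\]
The \emph{successors} of $s$ are the stages $(c_0,\dots,c_t,m;n;H)$ with
$f\le m<n\le H$. A stage is \emph{later} than $s$ if it is reached from $s$ by
one or more successor steps.

Consider any step of the infinite run of $\A$. Let $\delta$ be its transition,
and let $w_j$ be the smaller of the values of counter $j$ before and after the
step. The step contributes the entries
\[
(\delta;\lo_1,\hi_1,\lo_2,\hi_2)\quad\text{with}\quad
\lo_j\in s[w_j],\ \ \hi_j\in s[w_j+1].
\]
The entries contributed by all the steps are the \emph{records} of $s$. They
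form a finite set. If $s'$ is later than $s$, then $s'[i]\subseteq s[i]$ for
all $i$, so every record of $s'$ is a record of $s$. The \emph{memo} of $s$ is
the entry $(\mathsf m;c_t,f,H,0)$.

By recursion on $H-f$, let $Z(s)$ be the cone over the spaces $D(\rho)$, where
$\rho$ is a record or the memo of $s$, and the spaces $Z(s')$, where $s'$ is a
successor of $s$.

\begin{defn}[The space $X(I)$]
For $\mu\in\Lambda$, let $Z_\mu$ be the topological sum of the spaces $Z(s)$
over the finitely many stages $s$ with $H=|\mu|$. The space $X(I)$ consists of
disjoint open subspaces $Z_\mu$ and one further point $\star$. The basic
neighborhoods of $\star$ are the sets $W_{\lambda,n}$, for $\lambda\in\Lambda$
and $n\in\N$. Here $W_{\lambda,n}$ consists of $\star$ and of all copies of
$G_1,\dots,G_4$ that have weight at least $n$ and lie in some $Z_\mu$ with
$\mu\supseteq\lambda$.
\end{defn}

Every point of $X(I)$ other than $\star$ is an apex or lies in a gadget.

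\begin{lem}\label{l:space}
The space $X(I)$ is totally separated and semiregular, but not regular. Every
point other than $\star$ has a base of clopen neighborhoods. If $I$ is
countable, then $X(I)$ is countable and second countable, and
$X(I)\setminus\{\star\}$ is metrizable.
\end{lem}

\begin{proof}
Each $Z_\mu$ is zero-dimensional and $T_1$. It is clopen, because it misses
$W_{\lambda,0}$ whenever $\lambda\not\subseteq\mu$. This gives the clopen bases
and total separation. The last sentence follows from the construction and
Urysohn's metrization theorem.

Let $W=W_{\lambda,n}$. As gadgets are clopen, $\C W\setminus W$ consists of
apexes. It is non-empty, since it contains the apexes of the memos in $Z_\mu$
whenever $\mu\supseteq\lambda$ and $|\mu|>n$. But $W_{\emptyset,0}$ contains no
apex, so $X(I)$ is not regular. Every neighborhood of an apex contains a gadget
with a label in $\Delta\cup\{\mathsf m\}$, and such a gadget misses $\C W$.
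Hence $\I\C W=W$.
\end{proof}

We turn $X(I)$ into a height model. The letter $\stage$ holds at the apexes of
the copies of the spaces $Z(s)$. The apex of a copy of $D(a;k_1,\dots,k_4)$
satisfies $\rec_a$ if $a\in\Delta$ and $\memo$ if $a=\mathsf m$, and it has the
heights $h_j=k_j$. The letter $\tip_j$ holds at the tips of the copies of
$G_j$. No letter holds anywhere else. The heights of the remaining points are
irrelevant, because every bound in $\Gamma_\A$ is guarded by $\memo$ or by some
$\rec_\delta$.

\begin{lem}\label{l:component}
Each $Z_\mu$ satisfies (A2), (A3) and (A4). It contains a witness for (A1)
whenever $m<n<k\le|\mu|$.
\end{lem}

\begin{proof}
Let $y$ be the apex of a copy of $Z(s)$. This copy is an open neighborhood of
$y$. The entries occurring in it are the records of $s$ and the memos of $s$
and of the later stages. Each of them occurs in every neighborhood of $y$, and
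so does a copy of $Z(s')$ for each later stage $s'$.

(A1). Take $s=(m;n;|\mu|)$. Then $s[0]=\{m\}$, and all elements of the other
sets $s[i]$ are at least $n$. Also, $w_j=0$ in any step with $e_j=0$. So all
records of $s$ satisfy $\Init(m,n)$. The memo of $s$ satisfies $\Memo(m,n,k)$.

(A2). If the antecedent holds at $y$, there is a stage $(c_0,\dots,c_t;f;H)$,
equal to $s$ or later, with $c_t<l$, $f<m$ and $H>k$. It has the successor
$s'=(c_0,\dots,c_t,m;n;H)$. A record of $s'$ satisfies the first, second, third
or fourth disjunct of $\Link(l,m,n)$ according as $w_j<t$, $w_j=t$, $w_j=t+1$
or $w_j>t+1$. The memo of $s'$ satisfies $\Memo(m,n,k)$. So the copies of
$Z(s')$ witness the consequent.

(A3). The first step of the run contributes a record to $s$.

(A4). Take a record of $s$, contributed by a step that uses $\delta$ and leaves
the counters with values $v_1,v_2$. In this record $\new_j^\delta\in s[v_j]$.
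The run has a next step, with some transition $\delta'$. In the records
contributed by that step, $(\old_1^{\delta'},\old_2^{\delta'})$ takes every
value in $s[v_1]\times s[v_2]$, in particular the value
$(\new_1^\delta,\new_2^\delta)$.
\end{proof}

\begin{lem}\label{l:star}
In $X(I)$, the point $\star$ satisfies $\chi^t(x)$ for every
$\chi\in\Gamma_\A$.
\end{lem}

\begin{proof}
As the neighborhoods $U_1,\dots,U_k$ are given in turn, choose
$\lambda_1\subseteq\dots\subseteq\lambda_k$ and $n_1<\dots<n_k$ with
$W_{\lambda_i,n_i}\subseteq U_i$, and answer with $V_i=W_{\lambda_i,n_i+1}$. By
positivity, we may assume that $U_i=W_{\lambda_i,n_i}$ when checking $\Phi^t$.

If $z\in Z_\mu$ is the apex of an entry, then
\[
z\in\C(\tip_j\cap W_{\lambda,n})\quad\text{iff}\quad
\lambda\subseteq\mu\text{ and }h_j(z)\ge n.
\]
Put $n_i'=n_i$ if $\lambda_i\subseteq\mu$, and $n_i'=n_i+|\mu|+1$ otherwise.
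The second case applies to a final segment of the indices, so
$n_1'<\dots<n_k'$. The heights of entries in $Z_\mu$ are at most $|\mu|$.
Therefore, at the entries of $Z_\mu$, the formulas that replace $h_j\ge n_i$
and $h_j\le n_i$ say precisely that $h_j\ge n_i'$ and $h_j\le n_i'$.

For (A2)--(A4), Lemma~\ref{l:component} now gives the required formula at all
points of each open set $Z_\mu$. It also holds at $\star$, where $\stage$ is
false. For (A1), apply the same lemma to a set $\mu\supseteq\lambda_3$ with
$|\mu|\ge n_3$.
\end{proof}

\subsection{Eliminating the proposition letters}\label{s:pure}

\begin{lem}\label{l:pure}
The letters of $X(I)$ are defined by pure $\Lt$-formulas that can be computed
from $\A$ and do not depend on $I$.
\end{lem}

\begin{proof}
Write $X=X(I)$. Let $R_r=\dd^rX\setminus\dd^{r+1}X$ be the set of points of
Cantor--Bendixson rank $r$. Put
\[
B=\C R_0\setminus\I\C R_0,\qquad P=B\setminus\dd B,\qquad
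P_a=(P\cap\C R_{r(a)})\setminus\C R_{r(a)+1}.
\]
Gadgets are open. Within a gadget, the copies of the ordinal lie in $\I\C R_0$,
the copies of $\mathbb Q$ miss $\C R_0$, and the tip belongs to $B$. So the
tips are isolated points of $B$. Every point outside the gadgets is a limit of
tips. Hence $P$ is the set of all tips. The tip of $G_a$ lies in $\C R_r$ iff
$r\le r(a)$, so $P_a$ is the set of tips with label $a$.

The set $\dd P$ consists of the apexes and $\star$. Small neighborhoods of
$\star$, or of the apex of an entry, contain no other point of $\dd P$. Small
neighborhoods of $\star$ contain only gadgets with labels $1,\dots,4$. It
follows that
\[
\tip_j=P_j,\quad \stage=\dd\dd P,\quad
\rec_\delta=\dd P_\delta\setminus\stage,\quad
\memo=\dd P_{\mathsf m}\setminus\stage.\qedhere
\]
\end{proof}

The formulas in this proof make sense for every machine $\A$. Let $\sigma_\A$
be the pure sentence obtained by substituting them for the letters in
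$\exists x.\bigwedge_{\chi\in\Gamma_\A}\chi^t(x)$.

\begin{prop}\label{p:reduction}
If $\A$ halts, then $\sigma_\A$ is false in every space. If $\A$ does not halt,
then $\sigma_\A$ is true in $X(I)$ for every infinite set $I$.
\end{prop}

\begin{proof}
A space satisfying $\sigma_\A$ becomes a model of
$\exists x.\bigwedge\chi^t(x)$ when the letters are interpreted by the formulas
substituted for them. So the first claim follows from Lemmas~\ref{l:scale}
and~\ref{l:halt}. The second follows from Lemmas~\ref{l:star}
and~\ref{l:pure}.
\end{proof}

\begin{thm}\label{t:onepoint}
Let $\K$ contain all countable, second countable, semiregular, totally
separated spaces that become metrizable when a suitable point is removed. Then
$\Th(\K)$ is undecidable. The theory $T_\omega$ of totally separated spaces is
$\Sigma^0_1$-complete.
\end{thm}

\begin{proof}
By Proposition~\ref{p:reduction} and Lemma~\ref{l:space}, $\A$ halts iff
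$\neg\sigma_\A\in\Th(\K)$. It remains to see that $T_\omega$ is recursively
enumerable. A space is totally separated iff it has a base in which any two
distinct points lie in complementary basic sets. This is a two-sorted
first-order condition on points and basic sets, as is the property of being a
base. So Theorem~\ref{t:fz}(a) and the completeness theorem apply.
\end{proof}

\subsection{Powers of a non-regular space}\label{s:powers}

We now show that every failure of regularity, whatever its form, gives rise to
the spaces $X(I)$.

\begin{thm}\label{t:embed}
Let $Y$ be a space that is not regular, and let $I$ be an infinite set that has
all open subsets of $Y$ among its elements. Then, for every machine that does
not halt, $X(I)$ embeds in a power of $Y$.
\end{thm}

\begin{proof}
Choose $y\in Y$ and an open set $O\ni y$ that contains no closed neighborhood
of $y$. For $p\in Y$ and $\lambda\in\Lambda$, let $N_\lambda(p)$ be the
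intersection of $Y$ with all open sets in $\lambda$ that contain $p$. This is
an open neighborhood of $p$. For $\mu,\nu\in\Lambda$ we can therefore choose
\[
b_\mu\in\C N_\mu(y)\setminus O,\qquad a_{\mu,\nu}\in N_\mu(y)\cap N_\nu(b_\mu).
\]
A gadget of $X(I)$ lies inside finitely many nested cones. In each of them it
belongs to a copy with some index in $\Lambda$. Call the union of these indices
the \emph{address} of the gadget.

Fix $W=W_{\lambda,n}$ and define $g_W:X(I)\to Y$ as follows. Send $\star$ to
$y$. Send each gadget contained in $W\cap Z_\mu$ to the point $a_{\mu,\nu}$,
where $\nu$ is its address. Send all other points of $Z_\mu$ to $b_\mu$. Since
$b_\mu\notin O$, we have
\[
\star\in g_W^{-1}(O)\subseteq W.
\]

We check that $g_W$ is continuous. It is constant on each gadget, and gadgets
are open. Next, let $z\in Z_\mu$ be an apex, and let $G$ be an open set
containing $g_W(z)=b_\mu$. Every gadget in the basic neighborhood of $z$ with
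index $\{G\}$ has an address $\nu$ with $G\in\nu$. For such $\nu$ we have
$a_{\mu,\nu}\in N_\nu(b_\mu)\subseteq G$. So this neighborhood is mapped into
$G$. Finally, let $G$ be an open set containing $y$. The gadgets in
$W_{\lambda\cup\{G\},n}$ are contained in $W$ and lie in sets $Z_\mu$ with
$G\in\mu$. They are mapped to points $a_{\mu,\nu}\in N_\mu(y)\subseteq G$. So
$g_W$ is continuous at $\star$.

Consider the maps $g_W$ together with all continuous maps from $X(I)$ to
$\mathbf 2$. By Lemma~\ref{l:space} they separate points, and the preimages of
open sets under them form a base. Hence they embed $X(I)$ in a product of
copies of $Y$ and $\mathbf 2$. Not being regular, $Y$ is not indiscrete. So it
contains $\mathbf 2$ or $\mathbf S$, and $\mathbf 2$ embeds in $Y^2$.
\end{proof}

\begin{cor}\label{c:undec}
If a separation axiom $\K$ has a non-regular member, then every set of
sentences that contains the valid pure sentences and is contained in $\Th(\K)$
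is undecidable.
\end{cor}

\begin{proof}
If $\A$ halts, then $\neg\sigma_\A$ is valid. Otherwise it fails in a space
$X(I)$, which for suitable $I$ belongs to $\K$ by Theorem~\ref{t:embed}.
\end{proof}

\section{The hybrid language}\label{s:hybrid}

We turn to the other side of the dividing line, where $\Lt$ collapses to
$\HE$. Throughout this section, models have finitely many letters.

\subsection{Types}\label{s:types}

\begin{defn}[Types]
The \emph{$0$-type} of a point is the set of letters true at it. An $n$-type
\emph{accumulates} at $a$ if $a$ is a limit point of the set of points of that
type. The \emph{$(n+1)$-type} of $a$ consists of its $n$-type and the set of
$n$-types that accumulate at $a$. We write $\M\sim_n\MN$ if, for each $n$-type,
the numbers of points of that type in $\M$ and in $\MN$ are equal or both
greater than $n$.
\end{defn}

There are finitely many $n$-types. Each is defined by an $\LI$-formula, because
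$\neg[I_y(y=x\vee\neg\alpha(y))](x)$ says that $x$ is a limit point of the set
defined by $\alpha$. Hence each of the finitely many classes of $\sim_n$ is
defined by an $\LI$-sentence.

\begin{lem}\label{l:types}
Let $\M\sim_n\MN$ be $T_1$ models. Then they satisfy the same $\LI$-sentences
of quantifier rank at most $n$. If both are zero-dimensional, they satisfy the
same $\Lt$-sentences of quantifier rank at most $n$.
\end{lem}

\begin{proof}
We use induction on $n$, treating free point variables as letters that denote
singletons, and free open variables as letters that denote clopen sets. For
$n=0$, the truth of atomic formulas depends only on which $0$-types are
realized.

Suppose that a $T_1$ model is expanded by a singleton or a clopen set $A$.
Giving the new $n$-type of a point is then the same as giving its old $n$-type
and saying whether it lies in $A$. This follows by induction, since finite sets
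have no limit points and membership in a clopen set is locally constant.

Let $\M\sim_{n+1}\MN$. By the previous paragraph, $(\M,a)\sim_n(\MN,b)$
whenever $a$ and $b$ have the same $n$-type. This takes care of the point
quantifiers.

For the other quantifiers, let the variable $x$ denote $a$ in $\M$ and $b$ in
$\MN$. Then $a$ and $b$ have the same $(n+1)$-type. Call a neighborhood $U$ of
$a$ \emph{small} if the following hold for each $n$-type $s$:
\begin{itemize}
\item if $s$ occurs in $U\setminus\{a\}$, then $s$ accumulates at $a$;
\item the complement of $U$ contains either all points of type $s$ other than
$a$, or more than $n$ of them.
\end{itemize}
Small neighborhoods exist by $T_1$, and a neighborhood contained in a small one
is small. The same definition applies to $b$.

If $V$ is a small neighborhood of $b$, then each $n$-type occurring in $V$
occurs in every neighborhood of $a$. By the induction hypothesis, a formula
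$[I_y\alpha](x)$ of rank at most $n+1$ therefore passes from $\M$ to $\MN$. The
converse holds by symmetry.

In the zero-dimensional case, let $U\ni a$ and $V\ni b$ be small and clopen. An
$n$-type occurs infinitely often in $U$ if it accumulates at $a$. Otherwise it
occurs once if it is the type of $a$, and not at all if it is not. The same
numbers apply to $V$. Outside $U$ and $V$, the numbers are equal or both
greater than $n$. Hence $(\M,U)\sim_n(\MN,V)$. A witness for $\exists U_x.\beta$
can be shrunk to a small clopen set, so this formula passes from either model
to the other. The quantifier $\forall U_x$ is dual.
\end{proof}

\begin{lem}\label{l:unravel}
For every $T_1$ model $\M$ and every $n$, there is a zero-dimensional $T_1$
model $\MN$ with $\M\sim_n\MN$.
\end{lem}

\begin{proof}
The points of $\MN$ are the finite sequences
$u=(a_0,(a_1,i_1),\dots,(a_k,i_k))$, with $a_j\in\M$ and $i_j\in\N$, in which
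the $n$-type of each $a_{j+1}$ accumulates at $a_j$. Write $e(u)=a_k$, and let
$u$ satisfy the same letters as $e(u)$. The $i$th basic neighborhood of $u$
consists of $u$ and those extensions of $u$ whose next index is at least $i$.
These sets are clopen and intersect in $\{u\}$.

We show by induction on $m\le n$ that $u$ and $e(u)$ have the same $m$-type.
Suppose that this holds for some $m<n$. Since the indices can be chosen freely,
the $m$-types accumulating at $u$ are those of the points $e(v)$, where $v$
properly extends $u$. If an $m$-type accumulates at $e(u)$, then so does one of
the finitely many $n$-types refining it. So it is among these.

Conversely, let $v$ extend $u$ by $a_{k+1},\dots,a_l$, and let $S$ be the set
of points of $\M$ with the $m$-type of $a_l$. Then $a_{l-1}\in\dd S$. If
$a_{j+1}\in\dd S$, then all points with the $n$-type of $a_{j+1}$ lie in
$\dd S$, because $m<n$. Hence $a_j\in\dd\dd S$, and $\dd\dd S\subseteq\dd S$ in
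a $T_1$ space. It follows that $e(u)\in\dd S$, which completes the induction.

Every point of $\M$ occurs in $\MN$ as a sequence of length one. An $n$-type
with finitely many points in $\M$ accumulates nowhere, so it has no other
occurrences in $\MN$. Thus $\M\sim_n\MN$.
\end{proof}

\begin{prop}\label{p:regular}
\
\begin{enumerate}
\item[(a)] An $\LI$-sentence true in an $R_0$ model is true in a
zero-dimensional model, which may be chosen $T_1$ if the given model is $T_1$.
\item[(b)] Every $\Lt$-sentence is equivalent on regular models to an
$\LI$-sentence.
\item[(c)] The set of $\Lt$-sentences true in all regular models is decidable.
\end{enumerate}
\end{prop}

\begin{proof}
First restrict attention to $T_0$ models. Then (a) follows from the two lemmas,
and (c) is Theorem~\ref{t:fz}(c). For (b), let $\phi$ have rank $n$. Suppose
that some class of $\sim_n$ contained $T_3$ models of both $\phi$ and
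$\neg\phi$. By Corollary~\ref{c:zero} it would contain zero-dimensional $T_1$
models of both, contrary to Lemma~\ref{l:types}. So on $T_3$ models $\phi$ is
equivalent to a disjunction of sentences defining classes of $\sim_n$.

In general, let $\phi$ have at most $n\ge1$ point variables. For an $R_0$ model
$\M$, let $\M^\circ$ be its $T_0$-quotient, which is $T_1$. Equip it with
letters $q_{s,i}$, for $0$-types $s$ and $1\le i\le n$, where $q_{s,i}$ holds at
the classes that have at least $i$ points of type $s$. Up to isomorphism, the
models $\M^\circ$ are the $T_1$ models of the sentence $\theta$ saying that
$q_{s,i+1}\subseteq q_{s,i}$ and that the sets $q_{s,1}$ cover the space.
Moreover, $\M$ is regular, or zero-dimensional, iff $\M^\circ$ is.

Open sets of $\M$ are unions of classes. So the truth of $\phi$ is unaffected
if we discard from each class all but $n$ points of each $0$-type. The
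remaining points can be identified with the triples $(a,s,i)$ such that
$a\in q_{s,i}$. Replacing each quantifier over points by a case distinction on
$(s,i)$, we compute a sentence $\phi^\circ$ with $\M\models\phi$ iff
$\M^\circ\models\phi^\circ$. It belongs to $\LI$ if $\phi$ does.

Now (a) follows by applying the $T_0$ case to $\theta\wedge\phi^\circ$, and (c)
by applying it to $\theta\to\phi^\circ$. For (b), take an $\LI$-sentence
equivalent to $\phi^\circ$ on $T_3$ models. It can be translated back to $\M$
within $\LI$, by reading $x=y$ as $x\in\C\{y\}$ and expressing $q_{s,i}$ by
counting.
\end{proof}

\subsection{Decidability and expressivity}

\begin{thm}\label{t:dichotomy}
For a separation axiom $\K$ the following are equivalent.
\begin{enumerate}
\item[(i)] All members of $\K$ are regular.
\item[(ii)] $\Th(\K)$ is decidable.
\item[(iii)] The $\Lt$-theory of the models based on members of $\K$ is
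decidable.
\item[(iv)] On these models, every $\Lt$-formula $\alpha(x)$ is equivalent to
an $\HE$-sentence.
\end{enumerate}
When they hold, $\Th(\K)$ is the theory of the one-point spaces, of the
indiscrete spaces, of the $T_3$ spaces, or of the regular spaces.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(iii). The space $\mathbf S$ is not regular, so case (a) or (c)
of Lemma~\ref{l:cases} applies. In case (c), Corollary~\ref{c:zero} shows that
the models over $\K$ have the same theory as the $T_3$ models or as the regular
models. This gives the four theories in the statement. Each of them is
axiomatized over the regular models by a single sentence, and so is decidable
by Proposition~\ref{p:regular}(c).

(iii)$\Rightarrow$(ii) is immediate, and (ii)$\Rightarrow$(i) follows from
Corollary~\ref{c:undec}.

(i)$\Rightarrow$(iv). Treat $x$ as a letter denoting a singleton, and apply
Proposition~\ref{p:regular}(b). In the resulting $\LI$-sentence, replace this
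letter by equality with $x$. Then translate into $\HE$.

(iv)$\Rightarrow$(i). Suppose that $\K$ has a non-regular member. By
Theorem~\ref{t:embed} and Lemma~\ref{l:space}, it contains a non-regular $T_1$
space. It then contains $\mathbf 2$, and hence all zero-dimensional $T_1$
spaces. By (iv), the failure of regularity is expressed on the models over $\K$
by an $\LI$-sentence. By Proposition~\ref{p:regular}(a), this sentence holds in
a zero-dimensional $T_1$ model, which is absurd.
\end{proof}

For the hybrid language itself the dividing line lies lower. The $T_1$ case of
the next statement is due to Makowsky and Ziegler \cite{mz}.

\begin{prop}\label{p:hybdec}
The $\HE$-theory of a separation axiom $\K$ is decidable iff all members of
$\K$ are $R_0$.
\end{prop}

\begin{proof}
In case (a) of Lemma~\ref{l:cases}, Theorem~\ref{t:dichotomy} applies directly.
In case (c), Proposition~\ref{p:regular}(a) shows that $\K$ has the same
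$\LI$-theory as its zero-dimensional members, and the theorem applies to them.
In case (b), the relation $x\in\C\{y\}$, which is definable in $\LI$, ranges
over all partial orders or over all preorders. Both classes have undecidable
first-order theories.
\end{proof}

\subsection{Definability}

\begin{thm}\label{t:six}
The separation axioms definable in $\HE$ are exactly the following six, which
are defined by the formulas shown:
\[
\begin{array}{ll@{\qquad}ll}
\text{all spaces} & \top & T_1 & \Diamond i\to i\\
T_0 & @_i\Diamond j\wedge @_j\Diamond i\to @_ij & \text{indiscrete} & \Diamond i\\
R_0 & @_i\Diamond j\to @_j\Diamond i & \text{one-point} & i
\end{array}
\]
In particular, the classes of Hausdorff, Urysohn, regular and Tychonoff spaces
are not definable in $\HE$.
\end{thm}

\begin{proof}
Each formula transcribes the corresponding property of the relation
$x\in\C\{y\}$. Conversely, let a set $\Sigma$ of sentences define a separation
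axiom $\K$. In cases (a) and (b) of Lemma~\ref{l:cases} there is nothing to
prove.

Suppose that $\K$ lies between the zero-dimensional $T_1$ spaces and the $T_1$
spaces, and that some $T_1$ space refutes $\phi\in\Sigma$. There is an
$\LI$-sentence saying that the nominals of $\phi$ denote singletons and that
$\phi$ fails somewhere. By Proposition~\ref{p:regular}(a), it holds in a
zero-dimensional $T_1$ model. So a member of $\K$ refutes $\phi$, a
contradiction. Hence $\K$ is the class of all $T_1$ spaces. In the remaining
case, the same argument shows that $\K$ is the class of all $R_0$ spaces.
\end{proof}

\section{Discussion}\label{s:discussion}

Table~\ref{tab:summary} collects our results. Every separation axiom belongs to
exactly one of its rows. The table shows in what sense the hybrid language is a
good compromise. It remains decidable down to $R_0$, and it loses none of the
expressive power of $\Lt$ under any separation axiom for which $\Lt$ is
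decidable.

\begin{table}[ht]
\caption{Decidability, expressivity and definability}\label{tab:summary}
\begin{center}\small
\begin{tabular}{l|cccc}
 & $\Lt$ & $\HE$ & $\HE$ & definable\\
 & decidable & decidable & captures $\Lt$ & in $\HE$\\
\hline
all spaces, $T_0$ & no & no & no & yes\\
$R_0$, $T_1$ & no & yes & no & yes\\
other axioms not implying regularity & no & yes & no & no\\
indiscrete, one-point & yes & yes & yes & yes\\
other axioms implying regularity & yes & yes & yes & no
\end{tabular}
\end{center}
\end{table}

Three questions remain.

\begin{itemize}
\item {\bf Classes not closed under products.} Products cannot be dropped from
Theorem~\ref{t:dichotomy}. Consider the spaces whose topology is generated by a
$T_3$ topology and one further set $A$. This class is closed under subspaces,
and it has non-regular members, such as the real line with $\mathbb Q$ made
open. Its theory reduces to that of $T_3$ models with a letter for $A$: at
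points of $A$, one intersects the quantified neighborhoods with $A$. Is there a
useful description of the decidable classes that are closed under subspaces
only?

\item {\bf Restricted formulas and spaces.} Apart from the definitions of the
letters, $\sigma_\A$ consists of modal formulas preceded by at most eight
alternating quantifiers over the neighborhoods of one point. We do not know the
least number that gives undecidability. The cones in $X(I)$ are nested to
unbounded depth. We also do not know whether the theory of Hausdorff spaces
with one non-regular point and a fixed finite Cantor--Bendixson rank is
decidable.

\item {\bf Definability in general.} Theorem~\ref{t:six} concerns separation
axioms only. The problem of characterizing all $\Lt$-definable classes that are
definable in $\HE$, posed in \cite{cgs}, is not solved here.
\end{itemize}

\end{document}
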